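# A short proof of Bernardi's bijection for tree-rooted maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi showed that orienting a tree-rooted planar map with $n$ edges and exploding its vertices gives a bijection onto pairs made of a plane tree with $n$ edges and a noncrossing partition of $n+1$ points. We give a short proof that this same mapping is a bijection. Once planarity is dropped, both sides visibly have $(2n)!/n!$ elements, so injectivity suffices. The proof needs no characterization of orientations and no correctness proof for an inverse algorithm. As a by-product, we reprove Bernardi's identification of his bijection with that of Cori, Dulucq and Viennot.

## 1. The theorem, and what is new

All maps are rooted. The root is an extra dangling half-edge placed in a corner. A *tree-rooted map* is a planar map $M$ with a spanning tree $T$. The *tour* of $T$ starts at the root and goes counterclockwise around $T$, following the edges of $T$ and crossing the other edges.

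Bernardi's construction [3] has two parts.

* **Orientation.** Orient the edges of $T$ away from the root. Orient every other edge so that the tour crosses its head before its tail. Here *head* and *tail* mean the two half-edges, and the root counts as a head.
* **Explosion.** Replace each vertex by one new vertex for each head incident to it. Attach each tail to the first head that follows it counterclockwise.

Let $\varphi_0$ be the exploded map. Let $\varphi_1$ be the partition of its vertices according to the vertex of $M$ they come from. Write $C_n=\frac{(2n)!}{n!\,(n+1)!}$.

**Theorem 1** (Bernardi [3, Theorem 1]). *If $M$ has $n$ edges, then $\varphi_0$ is a plane tree with $n$ edges, and $\varphi_1$ is a noncrossing partition of its $n+1$ vertices, ordered by first appearance around $\varphi_0$. The mapping*
$$\Phi:(M,T)\mapsto(\varphi_0,\varphi_1)$$
*is a bijection onto the set of all such pairs. Hence there are $C_nC_{n+1}$ tree-rooted maps with $n$ edges.*

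### Previous proofs

Mullin [8] found the formula $C_nC_{n+1}$ by a binomial summation and asked for a bijection. Cori, Dulucq and Viennot [7] gave a recursive one on words.

Bernardi's proof of Theorem 1 passes through an intermediate class: the accessible orientations with no counterclockwise cycle. He constructs an inverse for each part of $\Phi$ and checks that all four mappings land in the right sets. This takes seven lemmas, four of which argue about the inside and outside of directed cycles.

Bernardi and Chapuy [4] extended the theorem to *covered maps* of any genus, working with permutations. They keep the two-part plan, with "left-connected" orientations as the intermediate class, and prove that each part is a bijection. Albenque and Poulalhon [2, Theorem 2.3] gave an inductive proof of a generalization of the orientation part alone.

### What is new

The theorems in this paper are known. The contribution is a simpler proof.

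Covered maps, their encoding by the tour, and the use of restricted permutations come from [4]. That paper also obtains the total number $(2n)!/n!$ of covered maps as a consequence of the bijection. We use this count in the opposite direction, to prove the bijection. The simplifications are these.

1. Numbering the half-edges suitably along the tour merges the two orientation rules into one: the head of an edge is its smaller half. A single inequality then shows that the explosion is a tree.
2. The count makes surjectivity automatic. The intermediate class of orientations disappears, and so do the proofs that inverse procedures terminate and land in the right sets.
3. Planarity enters only at the end, through Euler's formula.

We assume only the encoding of maps by permutations, Euler's formula, and the Catalan counts of plane trees and noncrossing partitions. Mullin's formula is not used. The core of the proof is Section 3. Section 4 specializes to the sphere using two classical lemmas, which we prove. Section 5 is not needed for Theorem 1.

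## 2. Notation

Permutations are composed from right to left, and $c(p)$ is the number of cycles of $p$. The *restriction* $p|_X$ is obtained by erasing from the cycles of $p$ all points outside $X$. We have
$$(pq)|_X=p|_X\;q|_X\qquad\text{if $q$ fixes every point outside $X$.}\tag{1}$$
Indeed, $pq$ sends $x\in X$ to $p(q(x))$, and then acts as $p$ until it returns to $X$.

A *map* with $n$ edges, on any orientable surface, is a pair $(\sigma,\alpha)$ of permutations that together act transitively on $2n+1$ half-edges, taken up to relabelling. The permutation $\sigma$ turns counterclockwise around the vertices. The involution $\alpha$ exchanges the two halves of each edge and fixes only the root $r$. Vertices are the cycles of $\sigma$, and faces are the cycles of $\alpha\sigma$. By Euler's formula, the map is planar if and only if
$$c(\sigma)+c(\alpha\sigma)=n+2.\tag{2}$$

For a set $S$ of edges, let $\alpha_S$ exchange the halves of the edges in $S$ and fix all other half-edges.

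Say that we *stand at* $x$ when we are in the corner between $x$ and $\sigma(x)$. Moving counterclockwise, we next meet $\sigma(x)$. If we cross it, we stand at $\sigma(x)$. If we follow its edge, we stand at $\alpha\sigma(x)$. So one step of the tour of $S$ is the permutation
$$\theta=\alpha_S\,\sigma .$$
A *covered map* is a map with a set $S$ of edges such that $\theta$ is a single cycle. Tree-rooted maps are examples.

## 3. Exploding covered maps

Number the half-edges of a covered map $0,1,\dots,2n$ in the order $r,\theta(r),\theta^2(r),\dots$, and orient the map by the following rule.

> The smaller half of each edge is its head, and the larger half is its tail. The root $0$ is a head.

For a tree-rooted map this is Bernardi's orientation. The smaller half of an edge is the one at which we stand just after meeting that edge for the first time. For a tree edge, this is the half farther from the root. For any other edge, it is the half just crossed.

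Let $I$ be the set of the $n+1$ heads. We identify each vertex of the exploded map $A$ with its head, and put
$$\pi=\sigma|_I .$$
Two vertices of $A$ come from the same original vertex exactly when they lie in the same cycle of $\pi$.

**Theorem 2.** *Explosion is a bijection from covered maps with $n$ edges to pairs $(A,\pi)$, where $A$ is a plane tree with $n$ edges and $\pi$ is an arbitrary permutation of its vertices. If $\gamma$ is the cycle listing the vertices of $A$ in order of first appearance, then the covered map has $c(\pi)$ vertices and $c(\gamma\pi)$ faces.*

Up to conventions, this is the theorem of Bernardi and Chapuy [4], who present $\pi$ as a bipartite one-face map with $n+1$ edges.

**Proof.**

*Step 1: the two sets have the same size.* In our numbering, $\theta=(0\;1\;\cdots\;2n)$ and $\sigma=\alpha_S\theta$. So a covered map is just a perfect matching $\alpha$ of $\{1,\dots,2n\}$ together with a subset $S$ of its pairs. Both are arbitrary, since transitivity follows from $\theta$ being a single cycle. The number of covered maps is therefore
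$$2^n\,(2n-1)!!=\frac{(2n)!}{n!}=C_n\,(n+1)!,$$
which is the number of pairs $(A,\pi)$.

*Step 2: the explosion is a tree.* Give both halves of each edge a weight $\omega$ equal to the number of its tail. Give the root weight $2n+1$. If $t$ is a tail, then $\sigma(t)=\alpha_S\theta(t)$ has the same weight as $\theta(t)$, and this weight is at least $t+1$. Hence
$$\omega(\alpha\sigma(t))=\omega(\sigma(t))>\omega(t)\qquad\text{for every tail }t.\tag{3}$$

So no vertex and no face consists only of tails. In particular, the explosion is defined. Moreover, as we turn counterclockwise from a tail, the weight increases until we reach a head. Thus every tail is lighter than the head to which it gets attached.

From any non-root vertex of $A$, go backwards along the edge of its head. We arrive at a vertex with a heavier head, so repeating this leads to the root. Thus $A$ is connected. It has $n$ edges and $n+1$ vertices, so it is a tree, and it is oriented away from the root.

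*Step 3: the mapping is injective.* Write $A=(\tau,\alpha)$, and extend $\pi$ by letting it fix the tails. Explosion cuts the cycles of $\sigma$ after each head and closes each piece into a cycle of $\tau$. Therefore
$$\sigma=\tau\pi.\tag{4}$$
Indeed, $\sigma$ and $\tau$ agree on tails, and both sides of (4) send a head $h$ to the first element of the piece ending at $\pi(h)$.

Now suppose we are given the image $(A,\pi)$ of a covered map, without the numbering. Orienting $A$ away from its root recovers the heads, and (4) recovers $\sigma$. The list $r,\theta(r),\dots,\theta^{2n}(r)$ is then forced. The term after $x$ belongs to the edge of $\sigma(x)$: it is the head of that edge if the head has not yet been listed, and the tail otherwise. This recovers $\theta$, and hence $\alpha_S=\theta\sigma^{-1}$.

So the mapping is injective. By Step 1, it is bijective.

*Step 4: vertices and faces.* The tour of $A$ is $\alpha\tau$. When it first reaches a vertex, it stands at the head of that vertex. So $\gamma=(\alpha\tau)|_I$, and (4) and (1) give
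$$(\alpha\sigma)|_I=(\alpha\tau\pi)|_I=\gamma\pi.\tag{5}$$
Every vertex and every face contains a head, by Step 2. Hence $c(\sigma)=c(\pi)$ and $c(\alpha\sigma)=c(\gamma\pi)$. ∎

**Example.** Take $\alpha=(1\,5)(2\,3)(4\,6)$ and $\alpha_S=(2\,3)(4\,6)$. The heads are $0,1,2,4$, and
$$\sigma=(0\,1\,3\,6)(2)(4\,5),\qquad \tau=(3\,6\,0)(1)(2)(5\,4),\qquad \pi=(0\,1)(2)(4).$$
In $A$, the root $0$ has children $2$ and $4$, and $4$ has the child $1$. So $\gamma=(0\,2\,4\,1)$ and $\gamma\pi=(0)(1\,2\,4)$. The map has three vertices and two faces.

## 4. The planar case

It remains to see what planarity means on each side of Theorem 2. Both lemmas below are classical. For the second, see Cori [6] and Biane [5].

**Lemma 3.** *In a planar map, $\alpha_S\sigma$ is a single cycle if and only if $S$ is a spanning tree.*

**Proof.** Multiplying a permutation by a transposition merges two cycles if the transposed points lie in different cycles, and splits a cycle otherwise. If $S$ is a spanning tree, its edges therefore merge the cycles of $\sigma$, one edge at a time, into a single cycle.

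Conversely, suppose $\alpha_S\sigma$ is a single cycle. Then $S$ connects all the vertices. Also, $\alpha_S\sigma$ is obtained from $\alpha\sigma$ by $n-|S|$ transpositions, so $n-|S|\ge c(\alpha\sigma)-1$. By (2), this says $|S|\le c(\sigma)-1$. So $S$ is a spanning tree. ∎

Place $m$ points on a circle, in the order of a cyclic permutation $\gamma$. Call a permutation $\pi$ of these points *noncrossing* if its cycles are the blocks of a noncrossing partition and it sends each point to the cyclically preceding point of its block. Each noncrossing partition comes from exactly one such $\pi$.

**Lemma 4.** *A permutation $\pi$ is noncrossing if and only if $c(\pi)+c(\gamma\pi)=m+1$.*

**Proof.** We use induction on $m$. The case $m=1$ is trivial, so let $m\ge2$.

Each of the two conditions forces $\pi$ or $\gamma\pi$ to have a fixed point $x$. The equality does so because a permutation without fixed points has at most $m/2$ cycles. The noncrossing condition does so because a noncrossing partition has a block of consecutive points. That block is a singleton or contains some $x$ with $\pi(x)=\gamma^{-1}(x)$.

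We may therefore assume that such an $x$ exists. Let a prime denote the erasure of $x$. Then $(\gamma\pi)'=\gamma'\pi'$. This follows from (1), applied to $\gamma\cdot\pi$ if $\pi$ fixes $x$, and to $\gamma^{-1}\cdot(\gamma\pi)$ otherwise. Since $\gamma(x)\neq x$, exactly one of $\pi$ and $\gamma\pi$ fixes $x$. So
$$c(\pi)+c(\gamma\pi)=c(\pi')+c(\gamma'\pi')+1.$$

Finally, $\pi$ arises from $\pi'$ by adding $x$ as a singleton, or by inserting $x$ just before its neighbour $\gamma^{-1}(x)$ in the cycle of that neighbour. In both cases $\pi$ is noncrossing if and only if $\pi'$ is. The induction hypothesis concludes the proof. ∎

**Proof of Theorem 1.** By Lemma 3, tree-rooted maps are exactly the planar covered maps. By Theorem 2 and (2), explosion sends them bijectively to the pairs $(A,\pi)$ with $c(\pi)+c(\gamma\pi)=n+2$. By Lemma 4, these are the pairs with $\pi$ noncrossing. Replacing $\pi$ by its partition into cycles identifies them with the pairs made of a plane tree and a noncrossing partition of its vertices. The tree is $\varphi_0$ and the partition is $\varphi_1$, so this bijection is $\Phi$. ∎

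## 5. Two by-products

### 5.1. Surjectivity without counting

Step 3 already describes the inverse explicitly, and Step 1 guarantees that it works on every pair. For readers who prefer to avoid any count, here is a direct verification. It is the last-exit argument from the BEST theorem on Eulerian tours [1].

Given any $(A,\pi)$, put $\sigma=\tau\pi$. Run the listing rule of Step 3 from $r$, stopping when the current term is $\sigma^{-1}(r)$. An edge $\{h,t\}$ can be entered only from $\sigma^{-1}(h)$ or $\sigma^{-1}(t)$. A first repetition in the list would require a third entry into some edge, and hence an earlier repetition. So nothing is repeated, and the procedure stops.

Suppose a tail $t$ is missed. Then $\tau(t)=\sigma(t)\ne r$. The edge of $\tau(t)$ is entered at most once, so its tail is missed too. In $A$, this edge is the next sibling of the edge of $t$, or its parent edge if there is no next sibling. Iterating leads to a missed tail $t'$ with $\tau(t')=r$, which is a contradiction.

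So every tail is listed, each after its head. The list defines a cycle $\theta$ such that $\theta\sigma^{-1}$ preserves each edge, that is, $\theta\sigma^{-1}=\alpha_S$ for some $S$. The resulting covered map explodes to $(A,\pi)$.

### 5.2. The Cori–Dulucq–Viennot bijection

Bernardi's second result [3, Section 4] is that $\Phi$ is isomorphic to the bijection $\Lambda$ of [7]. Our numbering gives a short proof of this as well.

Encode a tree-rooted map by a word of length $2n$. Letter $x$ is $a$ or $\bar a$ if $x$ is a head or a tail in $T$, and $b$ or $\bar b$ if $x$ is a head or a tail outside $T$. This is the classical bijection onto shuffles of two parenthesis systems, under which edges become matching pairs of letters [8, 9].

The mapping $\Lambda$ reads the word from left to right and builds a plane tree and a binary tree. We restate the definition of [3, Section 4.1].

* **The plane tree.** Let $J(X,Y)$ be the tree $Y$ with $X$ attached as a new last subtree of the root. Keep a current tree, initially a single vertex. At a letter $a$ or $b$, set the current tree aside and restart from a single vertex. At a closing letter, let $X$ be the current tree and $Y$ the tree set aside at the matching letter. The current tree becomes $J(X,Y)$ for $\bar a$, and $J(Y,X)$ for $\bar b$.

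* **The binary tree $B$.** Start with a node $0$ and two stacks, *left* and *right*, each containing $0$. If letter $x$ is $b$, a new node $x$ becomes the right child of the top of the right stack, replaces that top, and is also pushed on the left stack. A letter $\bar b$ pops the left stack. For $a$ and $\bar a$, exchange left and right. (The stacks hold the parents of the "active leaves" of [3].)

Let $R$ and $L$ be the permutations of the nodes of $B$ whose cycles are the maximal right branches and the maximal left branches, respectively, read downwards.

**Theorem 5.** *The plane tree built by $\Lambda$ is $\varphi_0$. Moreover, $R=\pi$ and $LR^{-1}=\gamma$. Hence*
$$\Phi=(\mathrm{id}\times\Theta)\circ\Lambda,$$
*where $\Theta(B)$ is the partition of the nodes of $B$ into maximal right branches, with the nodes ordered along $LR^{-1}$ from the root. Both $\Lambda$ and $\Theta$ are bijections.*

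**Proof.** For an edge with head $h$ and tail $t$, the identity $\sigma^{-1}=\theta^{-1}\alpha_T$ gives
$$\bigl(\sigma^{-1}(h),\,\sigma^{-1}(t)\bigr)=\begin{cases}(t-1,\;h-1)&\text{if the edge is in }T,\\ (h-1,\;t-1)&\text{otherwise.}\end{cases}\tag{6}$$

*The plane tree.* If $x$ is a head, let $A_x$ be a single vertex. If $x$ is a tail, let $A_x$ consist of the vertex of $A$ carrying $x$, with its child subtrees up to and including the one attached through $x$. The full subtree of $A$ rooted at a head $h$ is then $A_{\sigma^{-1}(h)}$. Hence $A=A_{2n}$, and for every edge,
$$A_t=J\bigl(A_{\sigma^{-1}(h)},\,A_{\sigma^{-1}(t)}\bigr).$$
By (6), this is the recursion that defines the current tree. So the current tree after $x$ letters is $A_x$, and the final one is $A=\varphi_0$.

*The binary tree.* Let $p(x)$ be the top of the right stack after $x$ letters. For a head $h$ we have $p(h)=h$. For a tail $t$ with head $h$, we have $p(t)=p(t-1)$ if the letter is $\bar b$. If the letter is $\bar a$, the pop uncovers the entry covered at step $h$, so $p(t)=p(h-1)$. In both cases $p(t)=p(\sigma^{-1}(t))$, by (6). Thus $p(x)$ is the first head among $x,\sigma^{-1}(x),\sigma^{-2}(x),\dots$.

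A node $h$ with letter $b$ is therefore the right child of
$$p(h-1)=p(\sigma^{-1}(h))=\pi^{-1}(h).$$
So right branches follow $\pi$. A maximal right branch starts at the root or at a letter $a$, so there are $|T|+1=c(\pi)$ of them. Hence $R=\pi$.

Now exchange $a$ and $b$, and replace $\sigma$ by $\alpha\sigma=\alpha_{T^c}\theta$, where $T^c$ is the set of edges outside $T$. There are $|T^c|+1$ faces by (2), so the same argument gives $L=(\alpha\sigma)|_I$. By (5), $L=\gamma\pi$. This proves the formula for $\Phi$.

Since $\Phi$ is injective, so is $\Lambda$. There are $C_{n+1}$ binary trees with $n+1$ nodes, so the domain and target of $\Lambda$ both have $C_nC_{n+1}$ elements. Thus $\Lambda$ is bijective. It follows that $\Theta$ is defined on all binary trees and is bijective. ∎

Since $\Lambda$ is onto, only one mapping $\Theta$ satisfies $\Phi=(\mathrm{id}\times\Theta)\circ\Lambda$. So our $\Theta$ is the one described graphically in [3].
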